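\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremprime}{Theorem 1$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{Deformations and almost minimal cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bader and Nowak that vanishing of group cohomology with Banach coefficients survives small deformations of the representation, provided the next cohomology group is reduced. We replace a cochain by an almost minimal one and estimate its norm. The resulting inequality gives at once the vanishing, the reducedness in the next degree, and explicit bounds for both adjacent Kazhdan constants.
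\end{abstract}

\maketitle

Many rigidity and fixed point properties of a group are vanishing statements for its cohomology with coefficients in a Banach space. It is natural to ask whether they persist when the coefficients are perturbed. Fix a group $\Gamma$ with a finite generating set $S=S^{-1}$, and let $\pi$ and $\rho$ be representations of $\Gamma$ by bounded operators on one Banach space $E$. Neither has to be uniformly bounded. One calls $\rho$ an \emph{$\varepsilon$-deformation} of $\pi$ when
$$\Vert\pi_s-\rho_s\Vert\le\varepsilon\qquad\text{for all } s\in S.$$
The subject of this note is the main theorem of Bader and Nowak \cite{BN}.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma$ is of type $\F_{n+1}$, that $H^n(\Gamma,\pi)=0$, and that $H^{n+1}(\Gamma,\pi)$ is reduced. Then there is $\varepsilon>0$ such that, for all $\varepsilon$-deformations $\rho$ of $\pi$, the group $H^n(\Gamma,\rho)$ vanishes and $H^{n+1}(\Gamma,\rho)$ is reduced. The number $\varepsilon$, and lower bounds for the Kazhdan constants of $\rho$ in degrees $n-1$ and $n$, can be given explicitly.
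\end{theorem}

As in \cite{BN}, it is a special case of a statement about $L_p$-cohomology. The conventions on the action are recalled in Section~\ref{sec:finiteness}.

\begin{theoremprime}
Let $\Gamma$ act on a uniformly locally finite simplicial complex $X$, and fix $1\le p<\infty$. Suppose that $L_pH^n(X,\Gamma,\pi)=0$ and that $L_pH^{n+1}(X,\Gamma,\pi)$ is reduced. Then, for some $\varepsilon>0$, all $\varepsilon$-deformations of $\pi$ have these two properties as well.
\end{theoremprime}

The explicit constants are in Theorem~\ref{thm:explicit}. The reducedness for $\rho$ is not stated in \cite{BN}, but it requires no extra work here.

The proof in \cite{BN} passes to adjoints. It then compares operators on the quotients by two nearby annihilators, using a series of lemmas on close subspaces. A shorter route is known, since the stability of exactness for complexes of Banach spaces is classical; see Taylor \cite{Taylor}, Johnson \cite[Section 6]{Johnson} and Vasilescu \cite{Vasilescu}. The shortest treatments we know are that of Crainic \cite[3.8 and 3.9]{Crainic} and, for short exact sequences, that of An and Neeb \cite[Proposition 3.1]{AN}. They work by successive approximation. One solves the perturbed equation approximately, checks that the error is a smaller perturbed cocycle, repeats, and sums a series. This yields the vanishing. A further argument is needed to bound the Kazhdan constant in degree $n$.

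Our proof imitates the choice of a harmonic representative. Every cochain $f$ differs by a $\rho$-coboundary from an \emph{almost minimal} cochain $h$. This is a general fact about a single operator, and needs neither exactness nor smallness. We then use the hypotheses on $\pi$ once, on this $h$, and the triangle inequality gives
$$c\,\Vert h\Vert\le\Vert d_\rho f\Vert,\qquad c>0.$$
All the conclusions are read off from this line. The simplification is that there is no approximation scheme to control, and no separate argument for the Kazhdan constants. Duality and case distinctions are not needed either. We quote only the open mapping theorem and Zorn's lemma.

We claim no novelty for the underlying statement about Banach complexes, or for the form of the constants. The existence of almost minimal cochains is a case of Ekeland's variational principle \cite{Ekeland}, and we include its short proof by the ordering argument of Bishop and Phelps \cite{BP}. Using that principle in place of an iteration is a familiar device in the theory of metric regularity \cite{Ioffe}. Passing to a locally minimal cochain, with a bound on the correction, is standard in the study of high-dimensional expanders \cite{KKL}, \cite[Lemma 5.4]{Oppenheim}. Our contribution is to apply these ideas to the deformation theorem, which we have not seen done before.

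\tableofcontents

\section{Cohomology}

We recall the setting of \cite[Section 2]{BN}. Throughout, $n\ge0$ and $1\le p<\infty$ are fixed.

\subsection{Finiteness conditions}\label{sec:finiteness}
The action of $\Gamma$ on $X$ is free and simplicial. Let $F_k$ contain one oriented simplex from each orbit of $k$-simplices. The boundary of $\sigma\in F_{k+1}$ has the form
$$\partial\sigma=\sum_{i=0}^{k+1}\pm\,\gamma_{\sigma,i}\,\tau_{\sigma,i},\qquad \gamma_{\sigma,i}\in\Gamma,\quad \tau_{\sigma,i}\in F_k .$$
For $k\le n$, the elements $\gamma_{\sigma,i}$ are required to have word length at most some $\ell\ge1$. In \cite{BN} this holds with $\ell=1$, because the finite set $S$ is taken there to consist of the elements that move the closed fundamental domain to a translate meeting it. Some such convention is necessary; see Section~\ref{sec:example}.

By uniform local finiteness, we can fix $N\ge n+2$ such that, for $k\le n$, no $k$-simplex lies in more than $N$ simplices of dimension $k+1$. A given $\tau\in F_k$ then equals $\tau_{\sigma,i}$ for at most $N$ pairs $(\sigma,i)$. Indeed, the corresponding simplices $\gamma_{\sigma,i}^{-1}\sigma$ contain $\tau$, and they are distinct by freeness.

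\subsection{Twisted cochains}\label{sec:cochains}
An equivariant cochain is determined by its values on $F_k$. We therefore put $C^k=\ell_p(F_k,E)$ and $C^{-1}=0$. These Banach spaces do not depend on the representation. The usual coboundary becomes
$$d^k_\pi f(\sigma)=\sum_{i=0}^{k+1}\pm\,\pi_{\gamma_{\sigma,i}}f(\tau_{\sigma,i}).$$
If $k\le n$ and $A_{\sigma,i}$ are operators on $E$ of norm at most $t$, H\"older's inequality and the count above give
\begin{equation}\label{eq:matrix}
\sum_{\sigma}\Big\Vert\sum_i A_{\sigma,i}f(\tau_{\sigma,i})\Big\Vert^p\le N^{p-1}t^p\sum_{\sigma,i}\Vert f(\tau_{\sigma,i})\Vert^p\le (Nt)^p\Vert f\Vert^p .
\end{equation}
In particular $d^k_\pi$ is bounded. By definition,
$$L_pH^n(X,\Gamma,\pi)=\ker d^n_\pi\big/\im d^{n-1}_\pi,$$
and $L_pH^{n+1}(X,\Gamma,\pi)$ is \emph{reduced} when $\im d^n_\pi$ is closed.

Suppose that $\Gamma$ is of type $\F_{n+1}$. Choose a simplicial Eilenberg--MacLane space with finite $(n+1)$-skeleton, and let $X$ be the $(n+1)$-skeleton of its universal cover. The sets $F_k$ are finite, so $\ell$ and $N$ exist. Moreover $\ker d^n_\pi/\im d^{n-1}_\pi=H^n(\Gamma,\pi)$, and $H^{n+1}(\Gamma,\pi)$ is reduced exactly when $\im d^n_\pi$ is closed. Thus Theorem~\ref{thm:main} is a case of Theorem~1$'$, together with the estimates of Theorem~\ref{thm:explicit}.

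\subsection{Kazhdan constants}
The Kazhdan constant of $\pi$ in degree $k$ is
$$\kappa_k(\pi)=\inf_{f\notin\ker d^k_\pi}\frac{\Vert d^k_\pi f\Vert}{\dist(f,\ker d^k_\pi)},$$
with $\inf\emptyset=\infty$. By the open mapping theorem, it is positive if and only if $\im d^k_\pi$ is closed. If $0<a<\kappa_k(\pi)$, then by definition each $z\in\im d^k_\pi$ has a preimage $g$ with $a\Vert g\Vert\le\Vert z\Vert$. Conversely, the existence of such preimages implies $\kappa_k(\pi)\ge a$.

The hypotheses of Theorem~1$'$ make both $\im d^{n-1}_\pi=\ker d^n_\pi$ and $\im d^n_\pi$ closed. Hence $\kappa_{n-1}(\pi)$ and $\kappa_n(\pi)$ are positive.

\section{Almost minimal vectors}

Let $T:A\to B$ be a bounded operator between Banach spaces, and let $\eta>0$. A coset of $\im T$ need not have a shortest vector, but the following substitute always exists.

\begin{definition}
A vector $h\in B$ is \emph{$\eta$-minimal} for $T$ if
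$$\Vert h\Vert\le\Vert h-Tg\Vert+\eta\Vert g\Vert\qquad\text{for all } g\in A.$$
\end{definition}

\begin{lemma}[Ekeland]\label{lem:minimal}
For every $f\in B$ there is $u\in A$ such that $\eta\Vert u\Vert\le\Vert f\Vert$ and $f-Tu$ is $\eta$-minimal for $T$.
\end{lemma}

\begin{proof}
Put $\Phi(u)=\Vert f-Tu\Vert$, and partially order $A$ by
$$u\preceq v\iff \eta\Vert v-u\Vert\le\Phi(u)-\Phi(v).$$
Along a nonempty chain, $\Phi\ge0$ decreases and hence converges. So the chain is a Cauchy net, and by continuity its limit is an upper bound for it. Zorn's lemma gives a maximal element $u\succeq0$. The relation $0\preceq u$ implies $\eta\Vert u\Vert\le\Vert f\Vert$. Maximality implies $\Phi(u)\le\Phi(u+g)+\eta\Vert g\Vert$ for all $g$.
\end{proof}

\section{Stability under deformations}

Put $M=\max\{1,\max_{s\in S}\Vert\pi_s\Vert\}$ and
$$\delta=\delta(\varepsilon)=N\big((M+\varepsilon)^\ell-M^\ell\big).$$
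Note that $\delta\to0$ as $\varepsilon\to0$.

\begin{lemma}\label{lem:close}
If $\rho$ is an $\varepsilon$-deformation of $\pi$, then $\Vert d^k_\rho-d^k_\pi\Vert\le\delta$ for $k\le n$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_{\sigma,i}$ as a product of at most $\ell$ generators, and substitute $\rho_s=\pi_s+(\rho_s-\pi_s)$ in each factor of $\rho_\gamma$. Expanding gives $\Vert\rho_\gamma-\pi_\gamma\Vert\le(M+\varepsilon)^\ell-M^\ell$. Now apply \eqref{eq:matrix}.
\end{proof}

\subsection{Proof of the main theorem}
The following is Theorem~1$'$ with its constants.

\begin{theorem}\label{thm:explicit}
Under the hypotheses of Theorem~1$'$, fix numbers $0<\alpha<\kappa_{n-1}(\pi)$ and $0<\beta<\kappa_n(\pi)$. Let $\varepsilon>0$ be so small that
\begin{equation}\label{eq:small}
(\alpha+\delta)(\beta+\delta)<2\alpha\beta .
\end{equation}
Then every $\varepsilon$-deformation $\rho$ of $\pi$ satisfies $L_pH^n(X,\Gamma,\rho)=0$ and
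$$\kappa_{n-1}(\rho)\ge\alpha':=\frac{2\alpha\beta}{\beta+\delta}-\alpha-\delta>0,\qquad
\kappa_{n}(\rho)\ge\beta':=\frac{2\alpha\beta}{\alpha+\delta}-\beta-\delta>0 .$$
In particular, $L_pH^{n+1}(X,\Gamma,\rho)$ is reduced.
\end{theorem}

\begin{proof}
We omit the degrees of the codifferentials. Both $\alpha'$ and $\beta'$ are positive by \eqref{eq:small}. Let $0<\eta<\alpha'$ and $f\in C^n$. By Lemma~\ref{lem:minimal}, we can write
$$f=d_\rho u+h,\qquad \eta\Vert u\Vert\le\Vert f\Vert,\qquad h\text{ is $\eta$-minimal for }d_\rho .$$
Choose $r\in C^n$ with $d_\pi r=d_\pi h$ and $\beta\Vert r\Vert\le\Vert d_\pi h\Vert$. Then $h-r$ is a $\pi$-cocycle, so $h-r=d_\pi g$ for some $g$ with $\alpha\Vert g\Vert\le\Vert h\Vert+\Vert r\Vert$. Minimality, Lemma~\ref{lem:close} and the equality $d_\rho h=d_\rho f$ give
\begin{align*}
\Vert h\Vert&\le\Vert h-d_\rho g\Vert+\eta\Vert g\Vert\le\Vert r\Vert+\frac{\delta+\eta}{\alpha}\big(\Vert h\Vert+\Vert r\Vert\big),\\
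\beta\Vert r\Vert&\le\Vert d_\pi h\Vert\le\Vert d_\rho f\Vert+\delta\Vert h\Vert .
\end{align*}
The first line says that $\Vert r\Vert\ge\big(\frac{2\alpha}{\alpha+\delta+\eta}-1\big)\Vert h\Vert$. Substituting in the second, we get
\begin{equation}\label{eq:key}
c\,\Vert h\Vert\le\Vert d_\rho f\Vert,\qquad c=\frac{2\alpha\beta}{\alpha+\delta+\eta}-\beta-\delta .
\end{equation}
Here $c>0$ because $\eta<\alpha'$.

If $d_\rho f=0$, then \eqref{eq:key} forces $h=0$, so $f=d_\rho u$. Thus $L_pH^n(X,\Gamma,\rho)=0$ and $\kappa_{n-1}(\rho)\ge\eta$. For arbitrary $f$ we have $\dist(f,\ker d_\rho)\le\Vert h\Vert$, so \eqref{eq:key} gives $\kappa_n(\rho)\ge c$. Let $\eta\to\alpha'$ in the first bound and $\eta\to0$ in the second.
\end{proof}

\subsection{Size of the constants}
Condition \eqref{eq:small} holds whenever $\delta\le\frac13\min\{\alpha,\beta\}$. For $\ell=1$ we have $\delta=N\varepsilon$, so one may take
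$$\varepsilon=\frac{\min\{\alpha,\beta\}}{3N}.$$
The loss in the Kazhdan constants is at most linear in $\delta$:
$$\alpha'\ge\alpha-\Big(1+\frac{2\alpha}{\beta}\Big)\delta,\qquad \beta'\ge\beta-\Big(1+\frac{2\beta}{\alpha}\Big)\delta .$$
Since $\alpha$ can be taken arbitrarily close to $\kappa_{n-1}(\pi)$, the first bound is an explicit form of the estimate that concludes the proof in \cite{BN}.

\section{Final remarks}

\subsection{Relation to the Laplacian}
In a Hilbert space, $h$ is $\eta$-minimal for $T$ exactly when $\Vert T^*h\Vert\le\eta\Vert h\Vert$. Inequality \eqref{eq:key} then says that $d_\rho h$ and $d_\rho^*h$ cannot both be small compared with $h$. This is a spectral gap for the Laplacian. Our argument can therefore be viewed as a Banach space counterpart of Sauer's proof for Hilbert spaces, presented in \cite{BN}.

\subsection{The bound on word lengths is needed}\label{sec:example}
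Without the convention of Section~\ref{sec:finiteness}, Theorem~1$'$ would fail. Let $\Gamma=\ZZ=\langle t\rangle$. Let $X$ be the $\Gamma$-cover of a disjoint union of circles, each made of three edges, with one circle of holonomy $t^m$ for every odd $m\ge1$. Take $E=\CC$ and $\pi_t=-1$. Then $d^0_\pi$ is a direct sum of copies of one invertible $3\times3$ matrix, so all cohomology vanishes.

Now let $\rho_t=-\zeta$, where $m$ is odd and $\zeta$ is a solution of $\zeta^m=-1$ nearest to $1$. Since $\rho_t^m=1$, the $m$-th block of $d^0_\rho$ is singular, and so $L_pH^1(X,\Gamma,\rho)\neq0$. Yet $\rho_t\to\pi_t$ as $m\to\infty$.

\end{document}
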